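\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[leqno]{amsmath}
\usepackage[a4paper,margin=3.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newcounter{tbox}
\newcommand{\sta}[1]{\medskip\refstepcounter{tbox}\noindent(\thetbox) \emph{#1}\medskip}

\title{Counting $k$-colorings of $H$-free graphs for all $k>3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given an integer $k>3$ and a graph $H$, we prove that the number of $k$-colorings of an $H$-free graph can be approximated in randomized polynomial time if $H$ is an induced subgraph of $rP_3$ or of $P_5+rP_1$ for some $r$, and that the problem is \#BIS-hard otherwise. For list colorings the same dichotomy holds assuming \textsf{NP}$\neq$\textsf{RP}. When $k>6$ we also classify exact counting: it takes polynomial time if $H$ is an induced subgraph of $rP_2$ or of $P_5+rP_1$, and is \#\textsf{P}-complete otherwise. Assuming \textsf{P}$\neq$\textsf{NP}, this smaller family consists precisely of the graphs $H$ for which every list homomorphism problem with a loopless target is tractable on $H$-free graphs.
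\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple unless stated otherwise. A graph $G$ \emph{contains} $H$ if some induced subgraph of $G$ is isomorphic to $H$, and is \emph{$H$-free} if none is. We write $P_s$ for the path on $s$ vertices, $H_1+H_2$ for a disjoint union, and $rH$ for the disjoint union of $r$ copies of $H$. The set of neighbors of a vertex $v$ is $N(v)$.

Let $[k]=\{1,\ldots,k\}$. A \emph{$k$-coloring} of $G$ is a map $\varphi:V(G)\to[k]$ under which adjacent vertices differ. A \emph{list-$k$-assignment} $L$ gives each vertex a subset of $[k]$, and $\varphi$ is an \emph{$L$-coloring} if $\varphi(v)\in L(v)$ for all $v$. The problems \textsc{$k$-Coloring} and \textsc{List-$k$-Coloring} ask whether such colorings exist, and \textsc{\#$k$-Coloring} and \textsc{\#List-$k$-Coloring} ask for their number. For $H$-free graphs, only disjoint unions of paths can lead to tractable cases:

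\begin{theorem}[Emden-Weinert, Hougardy and Kreuter \cite{EHK}; Holyer \cite{Holyer}; Leven and Galil \cite{LG}]\label{thm:paths}
If $k\geq 3$ and some component of $H$ is not a path, then \textsc{$k$-Coloring} is \textsf{NP}-hard on $H$-free graphs.
\end{theorem}

For lists and at least five colors, work begun in \cite{CGKP,GPS,HLS} led to a complete answer:

\begin{theorem}[Chudnovsky, Hajebi and Spirkl \cite{CHS}]\label{thm:CHS}
Let $k>4$. Then \textsc{List-$k$-Coloring} on $H$-free graphs is solvable in polynomial time if $rP_3$ or $P_5+rP_1$ contains $H$ for some $r$, and is \textsf{NP}-hard otherwise.
\end{theorem}

Here we classify the corresponding counting problems. An \emph{FPRAS} is a randomized algorithm which, given an instance and $\varepsilon>0$, runs in time polynomial in the instance size and $1/\varepsilon$, and with probability at least $3/4$ returns the answer up to a factor $1\pm\varepsilon$. The problem \#BIS asks for the number of stable sets of a bipartite graph. It is the standard benchmark of intermediate hardness in approximate counting, and is conjectured to have no FPRAS; see \cite{DGGJ}. Our main result holds with or without lists, and includes the case of four colors.

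\begin{theorem}\label{thm:main}
Let $k>3$ and let $H$ be a graph. If $rP_3$ or $P_5+rP_1$ contains $H$ for some $r$, then \textsc{\#$k$-Coloring} and \textsc{\#List-$k$-Coloring} have an FPRAS on $H$-free graphs. Otherwise, on $H$-free graphs,
\begin{itemize}
\item both problems are \#\textsf{P}-complete;
\item \textsc{\#$k$-Coloring} has no FPRAS unless \textup{\#BIS} has one; and
\item \textsc{\#List-$k$-Coloring} has no FPRAS unless \textsf{NP}$=$\textsf{RP}.
\end{itemize}
\end{theorem}

Since list coloring is self-reducible, in the tractable cases one can also sample an almost uniformly random coloring \cite{JVV}. For $k\geq 6$, the absence of an FPRAS already follows from the \textsf{NP}-hardness results of Huang \cite{Huang} and Rz\k{a}\.zewski \cite{Rz}. For $k=4$, counting and deciding part ways: the theorem makes counting hard on $P_6$-free graphs, where \textsc{$4$-Coloring} is solvable in polynomial time \cite{CSZ}.

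Exact counting has a different boundary.

\begin{theorem}\label{thm:exact}
Let $k>6$ and let $H$ be a graph. On $H$-free graphs, \textsc{\#$k$-Coloring} and \textsc{\#List-$k$-Coloring} are solvable in polynomial time if $rP_2$ or $P_5+rP_1$ contains $H$ for some $r$, and are \#\textsf{P}-complete otherwise.
\end{theorem}

Together, Theorems~\ref{thm:main} and~\ref{thm:exact} form a trichotomy for each $k>6$. In its middle case, where $H$ contains $P_3+P_2$ and is contained in some $rP_3$, colorings behave like perfect matchings in bipartite graphs: they can be found and approximately counted, but counting them exactly is hard.

The middle case depends on the target of the coloring being a complete graph. For a graph $J$, the problem \textsc{List-$J$-Coloring} takes a graph $G$ with lists $L(v)\subseteq V(J)$, and asks for a map $\varphi$ with $\varphi(v)\in L(v)$ for all $v$ that sends edges of $G$ to edges of $J$. We call such a map a \emph{list homomorphism}.

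\begin{theorem}\label{thm:hom}
If $rP_2$ or $P_5+rP_1$ contains $H$ for some $r$, then for every graph $J$, \textsc{List-$J$-Coloring} is solvable in polynomial time on $H$-free graphs. Otherwise there is a graph $J$ for which it is \textsf{NP}-hard on $H$-free graphs.
\end{theorem}

All three theorems follow from two algorithms and three reductions. The second algorithm below is a direct consequence of known results on mim-width.

\begin{theorem}\label{thm:fpras}
Fix $k,r\geq 1$. Then \textsc{\#List-$k$-Coloring} has an FPRAS on $rP_3$-free graphs, and \textsc{\#List-$3$-Coloring} has an FPRAS on $rP_5$-free graphs.
\end{theorem}

\begin{theorem}\label{thm:mim}
Fix $r\geq 1$ and a graph $J$. Then list homomorphisms to $J$ can be counted in polynomial time in $rP_2$-free graphs and in $(P_5+rP_1)$-free graphs.
\end{theorem}

\begin{theorem}\label{thm:hard}
The following hold.
\begin{enumerate}
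\item[(a)] If $k\geq 3$ and some component of $H$ is not a path, then \textsc{\#$k$-Coloring} is \#\textsf{P}-hard on $H$-free graphs.
\item[(b)] If $k>3$, then the three hardness statements of Theorem~\ref{thm:main} hold on graphs that are both $P_6$-free and $(P_4+P_2)$-free.
\item[(c)] On $(P_3+P_2)$-free graphs, \textsc{\#$k$-Coloring} is \#\textsf{P}-hard for all $k>6$, and \textsc{List-$J$-Coloring} is \textsf{NP}-hard for some graph $J$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:exact} and \ref{thm:hom} (assuming Theorems~\ref{thm:fpras}, \ref{thm:mim} and \ref{thm:hard})]
The algorithmic statements follow from Theorems~\ref{thm:fpras} and~\ref{thm:mim}, taking $J=K_k$ for colorings. The counting problems clearly belong to \#\textsf{P}.

Suppose that some component of $H$ is not a path. Exact counting is hard by Theorem~\ref{thm:hard}(a). By Theorem~\ref{thm:paths}, \textsc{List-$K_3$-Coloring} is \textsf{NP}-hard, and an FPRAS for either counting problem would give \textsf{NP}$=$\textsf{RP}. In that case every problem in \#\textsf{P} would have an FPRAS \cite{DGGJ}.

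Now let every component of $H$ be a path, and suppose that no $P_5+rP_1$ contains $H$. Then either $H$ contains $P_6$, or at least two components of $H$ have an edge. If no $rP_3$ contains $H$, it follows that $H$ contains $P_6$ or $P_4+P_2$, and Theorem~\ref{thm:hard}(b) applies. If no $rP_2$ contains $H$, it follows that $H$ contains $P_3+P_2$, and Theorem~\ref{thm:hard}(c) applies.
\end{proof}

Our classification falls short in two places. For $k\in\{4,5,6\}$, we do not decide exact counting when $H$ contains $P_3+P_2$ and is contained in some $rP_3$. More importantly, we do not settle $k=3$. In $P_t$-free graphs, $3$-colorability can be decided in quasi-polynomial time \cite{PPR} and $3$-colorings can be counted in subexponential time \cite{GORSSS}. We obtain an FPRAS only when every component of $H$ is a path on at most five vertices.

\section{The algorithms}

We start with Theorem~\ref{thm:mim}, which is also needed for Theorem~\ref{thm:fpras}. A \emph{decomposition} of $G$ is a rooted binary tree whose leaves are the vertices of $G$. We identify each node with the set $A$ of leaves below it. The decomposition has \emph{mim-width} at most $w$ if, for every node $A$, the bipartite graph formed by the edges between $A$ and $V(G)\setminus A$ has no induced matching with more than $w$ edges. Let $S_s$ be obtained from $K_{1,s}$ by subdividing each edge once.

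\begin{theorem}[Brettell, Horsfield, Munaro and Paulusma \cite{BHMP}]\label{thm:BHMP}
For all $q,s,t\geq 1$ there is a constant $w$ and a polynomial-time algorithm that finds a decomposition of mim-width at most $w$ of any graph containing none of $K_q$, $S_s$ and $P_t$.
\end{theorem}

What follows is the counting version of the dynamic program in \cite{BTV}.

\begin{proof}[Proof of Theorem~\ref{thm:mim}]
Let $k=|V(J)|$, and let the input graph $G$ have $n$ vertices. If $G$ contains $K_{k+1}$, the answer is zero. Both $rP_2$ and $P_5+rP_1$ are contained in $S_{r+2}$ and in $P_{3r+5}$. Hence Theorem~\ref{thm:BHMP} provides a decomposition of bounded mim-width $w$.

For a node $A$ and $X\subseteq A$, let $N_A(X)$ be the set of vertices outside $A$ with a neighbor in $X$. Take a minimal $X'\subseteq X$ with $N_A(X')=N_A(X)$. Each vertex of $X'$ has a neighbor outside $A$ that is adjacent to no other vertex of $X'$, so $|X'|\leq w$. Thus $N_A$ takes at most $(n+1)^w$ values.

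The \emph{signature} of a list homomorphism $\varphi$ from $G[A]$ to $J$ is the tuple of the sets $N_A(\varphi^{-1}(c))$, for $c\in V(J)$. For each signature that occurs, we store the number of list homomorphisms having it, and one of them as a representative.

Let $A$ have children $A_1,A_2$, and let $\varphi_1,\varphi_2$ be list homomorphisms on them. Their union is a list homomorphism exactly when there is no edge between $\varphi_1^{-1}(c)$ and $\varphi_2^{-1}(d)$ for any equal or nonadjacent $c,d\in V(J)$. Replacing $\varphi_1$ or $\varphi_2$ by a map with the same signature changes neither this condition nor the signature of the union. So the table for $A$ is obtained by testing pairs of representatives and adding up the products of their counts. The table at the root gives the answer.
\end{proof}

We turn to Theorem~\ref{thm:fpras}. The algorithm of \cite{CHS} first shrinks the lists until the vertices that may use any given color induce a $P_3$-free graph, and then solves a matching problem. For counting, the first step has to preserve every coloring. For $rP_3$-free graphs this can be done with the families constructed by Galby, Lima, Munaro and Nikabadi \cite{GLMN}. We prove a more general covering statement, which also handles longer paths. Its proof combines minimax duality with VC-dimension, in the manner of Bousquet, Lagoutte and Thomass\'e \cite{BLT} and of Moran and Yehudayoff \cite{MY}.

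\begin{theorem}\label{thm:cover}
Fix $h,k,\rho,t\geq 2$. Let $G$ be a non-null $P_t$-free graph, and let $\mathcal P$ be a family of subsets of $V(G)$, each of size at most $h$. Assume that among any $\rho$ members of $\mathcal P$, not necessarily distinct, some two are joined by an edge. Then one can compute in polynomial time a family $\mathcal C$ of subsets of $V(G)$ such that:
\begin{itemize}
\item no member of $\mathcal C$ includes a member of $\mathcal P$; and
\item if $G$ is $k$-colorable, then every stable set of $G$ is included in a member of $\mathcal C$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $\mathcal P\neq\emptyset$. For a multiset $S$ of vertices and an integer $m\geq 0$, let $C(S,m)$ be the set of vertices with at most $m$ neighbors in $S$, counted with multiplicity. Let $\mathcal C$ consist of those sets $C(S,m)$ with $m\leq |S|\leq\sigma$ that include no member of $\mathcal P$, where $\sigma$ is a constant chosen below. Only the second bullet needs proof. Fix a $k$-coloring $\varphi$ of $G$ and a nonempty stable set $I$, and put $\gamma=1/(2h\rho^2)$.

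\sta{\label{st:minimax}There is a probability measure $\nu$ on $V(G)$ such that, with $\theta=\max_{v\in I}\nu(N(v))$, every $P\in\mathcal P$ has a vertex $x$ with $\nu(N(x))\geq\theta+\gamma/h$.}

Consider the zero-sum game in which one player picks a vertex $u$, the other picks $P\in\mathcal P$ and $v\in I$, and the first player receives
\[
|N(u)\cap P|-h\,|N(u)\cap\{v\}|.
\]
Take any mixed strategy of the second player, with marginals $\mu$ on $\mathcal P$ and $\lambda$ on $I$. The expected payoff of $u$ is $e(u)-h\lambda(N(u))$, where $e(u)$ is the expectation of $|N(u)\cap P|$ under $\mu$. We show that this payoff is at least $\gamma$ for some $u$.

If $e(u)\geq\gamma$ for some $u\in I$, we are done, since $\lambda(N(u))=0$. So assume that $e(v)<\gamma$ for all $v\in I$. By the hypothesis and the union bound, two independent samples from $\mu$ are joined by an edge with probability at least $\rho^{-2}$. Hence, for $P'$ drawn from $\mu$,
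\[
\mathbb E\sum_{u\in P'}e(u)\geq\rho^{-2}=2h\gamma
\qquad\text{and}\qquad
\mathbb E\sum_{u\in P'}\lambda(N(u))=\sum_{v\in I}\lambda(v)e(v)<\gamma .
\]
So the payoffs of the vertices of some $P'$ sum to at least $h\gamma$, and one of them is at least $\gamma$.

By the minimax theorem, there is a probability measure $\nu$ such that
\[
\sum_{x\in P}\nu(N(x))\geq h\,\nu(N(v))+\gamma
\]
for all $P\in\mathcal P$ and $v\in I$. As $|P|\leq h$, this proves \eqref{st:minimax}.

\sta{\label{st:vc}The VC-dimension of $\{N(x):x\in V(G)\}$ is bounded by a function of $k$ and $t$.}

Suppose that a large set is shattered. It has a stable subset $Y$ containing at least a $1/k$ fraction of its vertices. For each pair in $Y$, choose a vertex whose neighbors in $Y$ are exactly that pair, and give the pair the color of this vertex under $\varphi$. By Ramsey's theorem there are $y_1,\ldots,y_t\in Y$ all of whose pairs have the same color. These vertices, together with those chosen for the pairs $\{y_i,y_{i+1}\}$, induce a path on $2t-1$ vertices, a contradiction. This proves \eqref{st:vc}.

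\medskip

By \eqref{st:vc} and the theorem of Vapnik and Chervonenkis \cite{VC}, there is a nonempty multiset $S$, of size at most a constant $\sigma=\sigma(h,k,\rho,t)$, such that for every vertex $x$ the fraction of $S$ lying in $N(x)$ is within $\gamma/(3h)$ of $\nu(N(x))$. Let $m$ be the largest number of neighbors in $S$ of a vertex of $I$. Then $I\subseteq C(S,m)$. By \eqref{st:minimax}, every $P\in\mathcal P$ has a vertex outside $C(S,m)$, and so $C(S,m)\in\mathcal C$.
\end{proof}

For a list-$k$-assignment $L$ of $G$ and $c\in[k]$, let $G^L_c$ be the subgraph induced by the vertices whose lists contain $c$. A \emph{cover} of $L$ is a family of list assignments $L_1,\ldots,L_m$ such that $L_i(v)\subseteq L(v)$ for all $i$ and $v$, and every $L$-coloring of $G$ is an $L_i$-coloring for some $i$.

\begin{theorem}\label{thm:lists}
Fix $k,r\geq 1$, and let $L$ be a list-$k$-assignment of a graph $G$.
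\begin{enumerate}
\item[(a)] If $G$ is $rP_3$-free, one can compute in polynomial time a cover of $L$ such that $G^{L_i}_c$ is $P_3$-free for all $i$ and $c$.
\item[(b)] If $k=3$ and $G$ is $rP_5$-free, one can compute in polynomial time a cover of $L$ such that, for all $i$, the vertices $v$ with $|L_i(v)|\geq 2$ induce a $P_5$-free graph.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G^*$ be the disjoint union of $G^L_1,\ldots,G^L_k$, writing $(v,c)$ for the copy of $v$ in $G^L_c$. Subsets of $V(G^*)$ correspond to assignments of sublists, and every $L$-coloring $\varphi$ gives a stable set $\{(v,\varphi(v)):v\in V(G)\}$ of $G^*$. In both cases $G^*$ is $P_{6r}$-free, and if an $L$-coloring exists then $G^*$ is $k$-colorable. It therefore suffices to apply Theorem~\ref{thm:cover} to $G^*$ with a suitable family $\mathcal P$. Note that two paths with at least two vertices each are joined by an edge whenever they intersect.

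For (a), let $\mathcal P$ consist of the vertex sets of the induced three-vertex paths of $G^*$. Among any $kr+1$ of them, some $r$ lie in the same $G^L_c$. Since $G$ is $rP_3$-free, two of these are joined by an edge.

For (b), take every induced five-vertex path $P$ of $G$ and every choice of two-element sets $\ell(v)\subseteq L(v)$ for $v\in V(P)$, and put $\{(v,c):v\in V(P),\ c\in\ell(v)\}$ into $\mathcal P$. Among any $r+1$ members, two have paths joined by an edge of $G$. Any two two-element subsets of $[3]$ meet, so these two members are joined by an edge of $G^*$.
\end{proof}

The last ingredient is the following.

\begin{theorem}[Jerrum, Sinclair and Vigoda \cite{JSV}]\label{thm:JSV}
There is an FPRAS for the number of perfect matchings of a bipartite graph. Moreover, if there is a perfect matching, one can be sampled within total variation distance $\delta$ of the uniform distribution, in time polynomial in the size of the graph and $1/\delta$.
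\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:fpras}]
Let $(G,L)$ be the input, and let $L_1,\ldots,L_m$ be the cover given by Theorem~\ref{thm:lists}. Let $\Omega_i$ be the set of $L_i$-colorings. We must estimate the size of $\Omega=\Omega_1\cup\cdots\cup\Omega_m$.

\sta{\label{st:one}For each $i$ we can test whether $\Omega_i$ is empty, approximate $|\Omega_i|$ by an FPRAS, and sample almost uniformly from $\Omega_i$, all in polynomial time.}

Suppose first that $G$ is $rP_3$-free, so that every component of every $G^{L_i}_c$ is a clique. We use the bipartite graph introduced in \cite{CHS}. One side is $V(G)$. The other side, $B$, consists of the pairs $(c,K)$ where $K$ is a component of $G^{L_i}_c$, and $v$ is adjacent to $(c,K)$ when $v\in K$.

Choosing a color in $L_i(v)$ is the same as choosing an edge at $v$. Two vertices given the same color are adjacent in $G$ exactly when their chosen edges share an end in $B$. So $\Omega_i$ is in bijection with the matchings that cover $V(G)$. If $d=|B|-|V(G)|$ is negative, there are none. Otherwise add $d$ new vertices, each adjacent to all of $B$. Every matching that covers $V(G)$ extends to exactly $d!$ perfect matchings, so a matching algorithm and Theorem~\ref{thm:JSV} give what we need.

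Suppose next that $k=3$ and $G$ is $rP_5$-free. While some list has a single color, delete its vertex and remove that color from the lists of the neighbors. If an empty list appears, then $\Omega_i=\emptyset$. Otherwise the remaining graph is $P_5$-free, and Theorem~\ref{thm:mim} computes $|\Omega_i|$ exactly. The same theorem lets us sample, by choosing the colors one vertex at a time with the correct conditional probabilities. This proves \eqref{st:one}.

\medskip

We finish with the method of Karp, Luby and Madras \cite{KLM}. Discard the empty sets $\Omega_i$; if none remain, the answer is zero. Let $N=\sum_i|\Omega_i|$. Choose $i$ with probability $|\Omega_i|/N$, choose $\varphi\in\Omega_i$ uniformly, and declare success if $i$ is the least index with $\varphi\in\Omega_i$. The probability of success is $p=|\Omega|/N\geq 1/m$.

By \eqref{st:one}, for any $\delta>0$ we can, with probability at least $9/10$, estimate all the numbers $|\Omega_i|$ up to factors $1\pm\delta$, using medians of repeated runs. We can also sample with error at most $\delta$. The experiment run with these estimates and samples succeeds with probability $p\pm O(\delta)$. Take $\delta$ to be a small constant multiple of $\varepsilon/m$. Then $O(m/\varepsilon^2)$ trials estimate $p$, and hence $|\Omega|=pN$, up to a factor $1\pm\varepsilon$, with overall probability at least $3/4$.
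\end{proof}

\section{The reductions}

It remains to prove Theorem~\ref{thm:hard}. Part (a) comes quickly from known results.

\begin{proof}[Proof of Theorem~\ref{thm:hard}(a)]
The graph $H$ contains $K_{1,3}$ or a cycle. Cai, Guo and Williams \cite{CGW} proved that for every $k\geq 3$ it is \#\textsf{P}-hard to count the proper $k$-edge-colorings of a cubic multigraph. Line graphs of multigraphs are $K_{1,3}$-free, which settles the first case.

Suppose that $H$ contains a cycle of length $g$. Given a multigraph $Q$, replace every edge by a path with $g+1$ edges. The resulting graph has no cycle of length $g$, and its number of $k$-colorings is
\[
\sum_{\varphi:V(Q)\to[k]}\ \prod_{uv\in E(Q)}M_{\varphi(u)\varphi(v)},
\]
where $M$ is the $(g+1)$-st power of the adjacency matrix of $K_k$. The matrix $M$ is symmetric, has positive entries, and has rank $k$. Bulatov and Grohe \cite{BG} proved that this sum is \#\textsf{P}-hard to compute for every symmetric matrix with positive entries and rank at least two.
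\end{proof}

For part (b) we use graphs of the following form. The device of making two sets complete to each other in order to destroy long induced paths is familiar from the decision problem \cite{CGKP,GPS,Huang}.

\begin{theorem}\label{thm:frame}
Let $V(G)$ be partitioned into $X,Y,Z$, where every vertex of $X$ is adjacent to every vertex of $Y$, the set $Z$ is stable, and $G[X\cup Z]$ and $G[Y\cup Z]$ are $P_4$-free. Then $G$ is $P_6$-free and $(P_4+P_2)$-free.
\end{theorem}

\begin{proof}
Let $P$ be an induced path with at least four vertices. Then $P$ meets both $X$ and $Y$. So the vertices outside $P$ with no neighbor in $P$ all lie in $Z$, and there is no edge among them. Moreover, the vertices of $P$ in $X\cup Y$ span a complete bipartite subgraph of $P$, so they form a subpath with at most three vertices. Since $Z$ is stable, $P$ has at most one further vertex at each end.
\end{proof}

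\begin{proof}[Proof of Theorem~\ref{thm:hard}(b)]
We first treat \textsc{\#$k$-Coloring}. Adding a vertex adjacent to all others creates no induced $P_6$ or $P_4+P_2$, and adding $k-4$ such vertices gives a graph with $k!/4!$ times as many $k$-colorings as the original has $4$-colorings. So we may assume that $k=4$.

Let $B$ be a bipartite graph with sides $U,V$ and $n$ vertices, and let $a\geq n$ be an integer. Form a multigraph $B^+$ by adding two vertices $x_0,y_0$, joining each $u\in U$ to $y_0$ by $a-\deg_B(u)$ parallel edges, and joining each $v\in V$ to $x_0$ by $a-\deg_B(v)$ parallel edges. Every vertex of $B$ now has degree $a$.

For $w\in U\cup V$ take a set $T_w$ of $a+1$ new vertices, and put $T_{x_0}=\{x_0\}$ and $T_{y_0}=\{y_0\}$. With two further vertices $x_1,y_1$, let
\[
X=\{x_0,x_1\}\cup\bigcup_{u\in U}T_u,\qquad Y=\{y_0,y_1\}\cup\bigcup_{v\in V}T_v,\qquad Z=E(B^+).
\]
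The graph $G$ on $X\cup Y\cup Z$ has the edges $x_0x_1$ and $y_0y_1$, all edges between $X$ and $Y$, and, for each $z\in Z$ with ends $w,w'$, all edges from $z$ to $T_w\cup T_{w'}$. Every component of $G[X\cup Z]$ or $G[Y\cup Z]$ is complete bipartite, so Theorem~\ref{thm:frame} applies.

\sta{\label{st:count}The number of $4$-colorings of $G$ is $24\cdot 2^{\,n+|Z|}\sum_S(1-2^{-a})^{|S|}$, where the sum is over the stable sets $S$ of $B$.}

The sets $X$ and $Y$ each contain an edge and use disjoint sets of colors, so they use complementary pairs of colors. There are $24$ ways to color $x_0,x_1,y_0,y_1$, and each determines these pairs. Let $S$ be the set of vertices $w$ of $B$ for which $T_w$ receives two colors. For a given $S$, the sets $T_w$ with $w\in U\cup V$ can be colored in
\[
2^{\,n-|S|}(2^{a+1}-2)^{|S|}=2^n(2^a-1)^{|S|}
\]
ways. The number of colors then available to $z\in Z$ equals the number of ends of $z$ outside $S$. So $Z$ cannot be colored unless $S$ is stable, and in that case it can be colored in $2^{|Z|-a|S|}$ ways. This proves \eqref{st:count}.

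\medskip

Let $i(B)$ be the number of stable sets of $B$. The sum in \eqref{st:count} lies between $(1-n2^{-a})\,i(B)$ and $i(B)$. For $a=2n+2$ it is within $1/4$ of $i(B)$, and so determines $i(B)$, which is \#\textsf{P}-hard to compute \cite{PB}. For $a=n+\lceil\log_2(3n/\varepsilon)\rceil$ it is within a factor $1-\varepsilon/3$ of $i(B)$. Hence an FPRAS for our problem gives one for \#BIS.

It remains to treat approximation with lists, and again four colors suffice. Let $Q$ be a graph with $n$ vertices and $e$ edges, and put $m=n+3e+3$. Let $X=\{x_v:v\in V(Q)\}$, with lists $\{1,2\}$, and $Y=\{y_f:f\in E(Q)\}$, with lists $\{3,4\}$. Add all edges between $X$ and $Y$, and add a stable set $Z$ consisting of:
\begin{itemize}
\item for each edge $f=uv$ of $Q$, with its ends in a fixed order, a vertex with list $\{1,3\}$ adjacent to $x_u$ and $y_f$, and a vertex with list $\{1,4\}$ adjacent to $x_v$ and $y_f$;
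\item for each $v\in V(Q)$, a set of $m$ vertices with list $\{2,3\}$, adjacent only to $x_v$.
\end{itemize}
The components of $G[X\cup Z]$ and $G[Y\cup Z]$ are stars, so Theorem~\ref{thm:frame} applies.

Given a coloring of $X$, let $S$ be the set of vertices $v$ with $x_v$ colored $1$. The three vertices associated with an edge $f$ can be colored unless both ends of $f$ are in $S$, and then in at most eight ways. The vertices of the second bullet can be colored in $2^{m|S|}$ ways. So if $\alpha$ is the maximum size of a stable set of $Q$, the number of list colorings lies between $2^{m\alpha}$ and $2^{m\alpha+m-3}$. An estimate within a factor of two determines $\alpha$. An FPRAS would therefore give \textsf{NP}$\subseteq$\textsf{BPP}, and hence \textsf{NP}$=$\textsf{RP}.
\end{proof}

For part (c) we reverse the matching reduction. The difficulty is to do so with a bounded number of colors while excluding $P_3+P_2$. We use the following subsets of $[7]$, which we call \emph{types}:
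\[
\alpha=\{1,2,3\},\qquad \beta_i=\{i,i+3\},\qquad \gamma_i=\{i+3,7\}\qquad(i\in[3]),
\]
together with the seven singletons. The incidence graph between types and colors consists of three paths of length five from $\alpha$ to the color $7$, with a pendant vertex at every color. Its girth is ten. In particular, two distinct types share at most one color, and three pairwise intersecting types have a common color.

Let $B$ be a cubic bipartite graph with sides $U,V$. By K\H{o}nig's theorem we can compute a proper edge-coloring of $B$ with colors in $[3]$. Obtain $M$ by subdividing each edge of $B$ four times. Label the vertices of $M$ so that the path replacing an edge of color $i$ reads, from $U$ to $V$,
\[
\alpha,\quad i,\quad \beta_i,\quad i+3,\quad \gamma_i,\quad 7 .
\]
Let $A$ be the set of vertices labeled by types, and $C$ the set of vertices labeled by colors. Then $A$ and $C$ are the sides of $M$, and $|A|=|C|$. A vertex of type $\tau$ has exactly one neighbor labeled $c$ for each $c\in\tau$, and no other neighbors. The neighbors of a vertex of $C$ have distinct types.

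Define $G_B$ on the vertex set $A\cup\{s_1,\ldots,s_7\}$, where $s_c$ is a new vertex of type $\{c\}$. Two vertices are joined by a \emph{far edge} if their types are disjoint, and by a \emph{near edge} if they lie in $A$ and have a common neighbor in $M$. There are no other edges. The ends of a near edge have distinct types, and the unique color these types share is the label of the common neighbor.

\begin{theorem}\label{thm:free}
The graph $G_B$ is $(P_3+P_2)$-free.
\end{theorem}

\begin{proof}
Observe that nonadjacent vertices have intersecting types.

\sta{\label{st:far}Every induced three-vertex path of $G_B$ has a far edge.}

Suppose that $uv$ and $vw$ are near edges and that $u,w$ are nonadjacent. The three types pairwise intersect, so they have a common color $c$. The neighbor in $M$ shared by $u$ and $v$ is then labeled $c$, and so is the one shared by $v$ and $w$. Since $v$ has only one neighbor labeled $c$, it follows that $uw$ is a near edge, a contradiction. This proves \eqref{st:far}.

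\medskip

By \eqref{st:far}, an induced $P_3+P_2$ gives a far edge $xy$ and an edge $pq$ such that the types of $p$ and of $q$ each meet the types of both $x$ and $y$.

Suppose that $pq$ is near, and let $c$ be the unique color shared by the types of $p$ and $q$. The types of $p,q,x$ have a common color, which must be $c$. The same holds for $p,q,y$. This contradicts the fact that $xy$ is far.

So $pq$ is far. In the cyclic sequence $x,p,y,q$, consecutive types intersect and opposite types are disjoint. Hence the four types are distinct, and so are any four colors chosen from the consecutive intersections. This gives a cycle of length eight in the incidence graph, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(c)]
We first count the $7$-colorings of $G_B$. The vertices $s_1,\ldots,s_7$ form a clique, so up to a factor of $7!$ we may assume that each $s_c$ has color $c$. Every vertex of $A$ must then receive a color from its type, and no far edge can be monochromatic.

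Choosing such a color for a vertex of $A$ is the same as choosing one of its edges in $M$. A near edge is monochromatic exactly when the edges chosen at its ends meet in $C$. Since $|A|=|C|$, these colorings correspond to the perfect matchings of $M$.

On each path replacing an edge of $B$, a perfect matching of $M$ uses either the first, third and fifth edges or the second and fourth. So $M$ and $B$ have equally many perfect matchings. Counting the perfect matchings of a cubic bipartite graph is \#\textsf{P}-hard \cite{DL}, and Theorem~\ref{thm:free} now settles the case $k=7$. For larger $k$, add $k-7$ vertices adjacent to all others; this creates no induced $P_3+P_2$.

For homomorphisms we reduce from the following problem: given a cubic bipartite graph $B$ with sides $U,V$, is there a set $U'\subseteq U$ in which every vertex of $V$ has exactly one neighbor? This is exact cover by $3$-sets with every element in three sets, which is \textsf{NP}-hard \cite{Gonzalez}.

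Let $J$ have the vertices $(\alpha,b)$, $(\beta_i,b)$ and $(\gamma_i,j)$, for $b\in\{0,1\}$ and $i,j\in[3]$. Join two vertices whenever their types are disjoint, and add the following edges:
\begin{itemize}
\item $(\alpha,b)(\beta_i,b)$, for all $b$ and $i$;
\item $(\beta_i,1)(\gamma_i,i)$ for all $i$, and $(\beta_i,0)(\gamma_i,j)$ for all $j\neq i$;
\item $(\gamma_i,j)(\gamma_{i'},j)$, for all $j$ and all $i\neq i'$.
\end{itemize}
The instance is $G_B[A]$, which is $(P_3+P_2)$-free by Theorem~\ref{thm:free}. The list of each vertex consists of the vertices of $J$ of its own type.

The far edges impose no condition. The near edges say that each $u\in U$ chooses a bit, which is copied to the three adjacent vertices of types $\beta_1,\beta_2,\beta_3$. They also say that the three vertices of types $\gamma_1,\gamma_2,\gamma_3$ around each $v\in V$ choose a common index $j$, and that the bit on the edge of color $i$ at $v$ equals $1$ exactly when $i=j$. Hence a list homomorphism exists if and only if the bits can be chosen so that every vertex of $V$ has exactly one neighbor in $B$ with bit $1$.
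\end{proof}

\end{document}
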